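\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
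\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\tD}{\tilde D}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Extreme values of Feller random measures]{Extreme values of Feller random measures\\ at Hurst index zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scaling limits of nearly unstable Hawkes processes at the Hurst index $H=0$, where they have no density, and prove that their extreme values belong to the log-correlated class. Cut the time interval into $n$ equal bins. The normalized square root of the largest bin mass, centered by $\sqrt2\,(\log n+(\log4-1)\log\log n)$, converges to a Gumbel law shifted by the logarithm of a critical multiplicative chaos, which we construct. The coefficient $\log4-1$ is positive, whereas its Gaussian counterpart is $-3/4$. It does not depend on the immigration measure or on the regular part of the kernel.
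\end{abstract}

\keywords{Hawkes processes, Feller random measures, hyper-rough Heston model, log-correlated fields, critical multiplicative chaos, Gumbel distribution}
\subjclass[2020]{60G57, 60G70, 60G55, 60H20}
\maketitle

\section{Introduction}

A Hawkes process \cite{Haw71} is a point process in which each point raises the rate of later ones. When the mean number of offspring of a point approaches one, its rescaled versions converge to the \emph{Feller random measures} of Pace and \v Zitkovi\'c \cite{PZ24}. These measures describe the integrated variance in the Heston model and in its rough versions, and their local behavior is governed by a Hurst index $H$. This paper is about the value $H=0$, at which they cease to have densities.

\subsection{Feller random measures and log-correlated extremes -- an overview of the literature}
Two lines of work are relevant. The first concerns the measures themselves. Jaisson and Rosenbaum obtained the Feller diffusion \cite{JR15} and the rough CIR process \cite{JR16} as limits of Hawkes processes. The range $H\le0$ was reached in \cite{JuR20,Abi21}, and general kernels in \cite{PZ24,Xu24}. A superprocess representation and a martingale characterization appear in \cite{Zit26}. At $H=0$ the measure is closely related to the local time of super-Brownian motion at a point catalyst \cite{DF94,FL95}, which is singular \cite{DFLM95}. In \cite{PZ24} the covariance density at $H=0$ is shown to diverge logarithmically on the diagonal. The authors read this as a sign of a link with log-correlated fields, and leave the link unexplored.

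The second line concerns maxima of log-correlated fields. For branching Brownian motion and branching random walks, the centered maximum converges to a randomly shifted Gumbel law \cite{Bra83,LS87,Aid13}. The same holds for Gaussian log-correlated fields \cite{BDZ16,Mad15,DRZ17}. In dimension one, with variance $\log n$ and $n$ points, the centering is $\sqrt2\,(\log n-\frac34\log\log n)$. Square roots of local times give non-Gaussian members of the class, studied on trees in \cite{Abe18,BL21} and in the plane in \cite{Jeg21,Ros23}. The model closest to ours is critical branching Brownian motion in four dimensions. For it, Berestycki, Hutchcroft and Jego \cite{BHJ23} found the dimension of the thick points and the leading order of the maximal thickness. They also observed a double-logarithmic shift in a one-point Laplace transform, and Proposition \ref{pro:clock} below is a pathwise analogue of that shift.

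\subsection{Our contributions}
Let $\xi$ be a Feller random measure whose kernel behaves like $\sigma t^{-1/2}$ near the origin. We prove that
\begin{equation}\label{equ:intro}
\frac{2n}{\sigma^2\log n}\,\max_{1\le i\le n}\xi\big(\tfrac{i-1}n,\tfrac in\big]-\log n-2(\log4-1)\log\log n\ \Rightarrow\ G+\log(C_*Z).
\end{equation}
Here $G$ is a standard Gumbel variable independent of $\xi$, and $C_*$ is a universal constant. The variable $Z$ is the total mass of a critical multiplicative chaos built from $\xi$, and we show that it is almost surely positive and finite. This confirms the link suggested in \cite{PZ24} at the level of the limit law of the maximum. It also shows that the Gaussian centering is wrong for this model: even the sign of the $\log\log n$ term changes. We know of no earlier published result on the maximum of these measures.

The Gaussian proofs rest on independence across scales and on comparison inequalities, and neither is available here. We use the direction of time instead. For a fixed $t$, the conditional mean density of $\xi$ at $t$ is a nonnegative martingale in the conditioning time. Its square root is therefore exactly a time-changed Bessel process of dimension zero. The main new ingredient is a formula for this time change along high trajectories, with an error that tends to zero; the constant $\log 4$ comes from it. The direction of time also reduces two-point estimates to one-point ones, since we can condition on the earlier point.

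The use of barriers and of entropic repulsion goes back to Bramson \cite{Bra83}, and the separation of a first and a last range of scales follows \cite{Aid13,BDZ16}. The Bessel change of measure is used for local times in \cite{Abe18,BL21,Jeg21}. Our final step is a version, with a time lag, of Poisson approximation by compensators \cite{Bro83}.

\subsection{Connections with multiplicative chaos and rough volatility models}
Empirical estimates of the Hurst index of volatility are small \cite{GJR18}, which has led to the study of the limit $H\to0$ both for fractional Brownian motion \cite{NR18} and for the rough Heston model \cite{FGS21}. In the multifractal random walk \cite{BDM01}, the log-correlated object is the logarithm of the variance. Our theorem shows that in the Hawkes limit this role is played by the square root of the variance, that is, by the volatility. The largest realized variance over $n$ periods accordingly exceeds its mean by a factor of order $(\log n)^2$, and not by a power of $n$. The chaos $Z$ is an analogue of the derivative martingale of \cite{DRSV14}.

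\subsection{Organization of the paper}
Section \ref{sec:main} states the main theorem and its consequences. Section \ref{sec:prop} studies the conditional mean densities and their time change. The appendix contains first-moment bounds, sharp one-point asymptotics, a lower bound for the maximum, and the proof of the theorem.

\subsection{Notation and conventions}
Convolution on $[0,\infty)$ is denoted by $*$, the $L^r(\P)$-norm by $\|\cdot\|_r$, and the oscillation of a function by $\osc$. We write $\E[U;\cE]$ for $\E[U1_{\cE}]$. Measures and martingales vanish at negative times, and $\cF_s=\cF_0$ for $s<0$. Throughout,
\[
c=2\log4\qquad\text{and}\qquad\tau(v)=v+c\log v .
\]

\section{A limit theorem for the maximum}\label{sec:main}

\subsection{Feller random measures}
Let $\mu$ be a locally finite measure on $[0,\infty)$, and let $\rho$ be a geometrically infinitely divisible probability measure on $[0,\infty)$ with $\rho(\{0\})=0$. The law $F(\mu,\rho)$ of the Feller random measure $\xi$ is determined by
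\[
\E\,e^{f*\xi}=e^{\psi*\mu},\qquad\text{where }\ \psi=(f+\tfrac12\psi^2)*\rho,
\]
for continuous $f$ with $f(0)=0$ and $|f|\le1/2$. We use the following known facts.
\begin{enumerate}[(F1)]
\item \cite[Sections 2 and 3]{PZ24} The measure $\xi$ has no atoms, and $\xi[0,1]$ has all moments. A sum of independent measures with laws $F(\mu_i,\rho)$ has law $F(\sum\mu_i,\rho)$. The $r$-th cumulant of $f*\xi$ is $r!\,\psi_r*\mu$, where $\psi_1=f*\rho$ and $\psi_r=\frac12\big(\sum_{0<i<r}\psi_i\psi_{r-i}\big)*\rho$.
\item \cite{Zit26} (see also \cite{Abi21,Xu24}) A random measure $\xi$ has law $F(\mu,\rho)$ if and only if there is a continuous local martingale $N$ with $N_0=0$, $\qv N_t=\xi[0,t]$ and $\xi[0,t]=(\rho*\mu)[0,t]+\int_0^t\rho[0,t-s]\,dN_s$. In that case $N$ is a nonanticipating function of $\xi$.
\end{enumerate}
Let $(\cF_s)$ be the augmented filtration of $N$, which is also that of $\xi$. By (F2), no other absolutely continuous probability on $\cF_\infty$ makes $N$ a local martingale. The law of $N$ is thus extremal, so $N$ has the predictable representation property \cite[Section V.4]{RY99}. In particular, \emph{all $(\cF_s)$-martingales are continuous}.

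\begin{assumptionA}[Hurst index zero]
On $(0,1]$ the measure $\rho$ has a density $\sigma p$, where $\sigma>0$ and $p(y)=y^{-1/2}+q(y)$ with $q\in C^1(0,1]$,
\[
\sup_{0<y\le1}\big(|q(y)|+\sqrt y\,|q'(y)|\big)<\infty\qquad\text{and}\qquad\inf_{0<y\le1}\sqrt y\,p(y)>0 .
\]
The measure $\mu$ dominates a positive multiple of Lebesgue measure on $[0,1]$, and $g=\sigma^{-1}p*\mu$ is bounded and continuous on $(0,1]$.
\end{assumptionA}

Put $\eta=\xi/\sigma^2$ and $M=N/\sigma$. Then $\qv M_t=\eta[0,t]$ and, for bounded Borel $\varphi$,
\begin{equation}\label{equ:eta}
\int_0^1\varphi\,d\eta=\int_0^1\varphi g\,dt+\int_0^1\Big(\int_s^1\varphi(t)p(t-s)\,dt\Big)dM_s .
\end{equation}
For $t\in(0,1]$ and a \emph{scale} $v\ge0$, we define the \emph{forward field}
\[
X_v(t)=g(t)+\int_0^{(t-e^{-v})^+}p(t-s)\,dM_s\qquad\text{and}\qquad\Phi_v(t)=2\sqrt{X_v(t)} .
\]
Integration by parts gives a jointly continuous version of $X$, bounded on $\{v\le b\}$ for each $b$. By \eqref{equ:eta}, $X_v(t)$ is the density at $t$ of the conditional mean of $\eta$ given $\cF_{t-e^{-v}}$. In particular, it is nonnegative.

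\subsection{The limit theorem}
For an interval $I\subseteq(0,1]$ of positive length, let $\T_n=I\cap n^{-1}\mathbb Z$ and
\begin{gather*}
\Psi_n(t)=\frac2\sigma\sqrt{n\,\xi(t-\tfrac1n,t]},\qquad m_n=\sqrt2\,\big(\log n+(\log4-1)\log\log n\big),\\
Z_v(I)=\int_I\phi_v(\Phi_v(t))\,dt,\qquad\text{where }\ \phi_v(y)=(\sqrt2\,v-y)^+\,(1+y)^{\frac12-c}\,e^{\sqrt2\,y-v}.
\end{gather*}

\begin{theorem}\label{thm:main}
There is a constant $C_*\in(0,\infty)$ such that the following holds for every $(\mu,\rho)$ satisfying Assumption A and every $I$.
\begin{enumerate}
\item As $v\to\infty$, $Z_v(I)$ converges in probability to a limit $Z(I)$, and $0<Z(I)<\infty$ a.s.
\item For every $x\in\R$ and every bounded $\cF_1$-measurable random variable $U$,
\[
\lim_{n\to\infty}\E\Big[U;\ \max_{t\in\T_n}\Psi_n(t)\le m_n+x\Big]=\E\Big[U\exp\big(-C_*e^{-\sqrt2\,x}Z(I)\big)\Big].
\]
\end{enumerate}
\end{theorem}

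The proof is given in Appendix \ref{sec:app}. It does not produce a closed form for $C_*$. Taking $I=(0,1]$ and squaring gives \eqref{equ:intro} with $Z=Z((0,1])$.

\subsection{Examples and consequences}
\begin{example}
The case $H=0$ of \cite{JuR20,PZ24} is the Mittag-Leffler law with Laplace transform $(1+\sqrt\lambda)^{-1}$. Its density is $(\pi y)^{-1/2}-e^y\operatorname{erfc}\sqrt y$, so the conditions on $\rho$ hold with $\sigma^2=1/\pi$. They also hold for rescalings of this law, and for the gamma density $(\pi y)^{-1/2}e^{-y}$. For $\mu$ one may take $(\theta+\theta't^{-1/2})\,dt$ with $\theta>0$ and $\theta'\ge0$. The second term corresponds to a positive initial variance.
\end{example}

\begin{corollary}
Let $H_k$ be Hawkes processes with branching ratios $a_k$ such that $(1-a_k)^2H_k\Rightarrow\xi$, as in the main theorem of \cite{PZ24}, and suppose that Assumption A holds. There are $\bar n_k\to\infty$ such that \eqref{equ:intro} holds as $k\to\infty$, with $(1-a_k)^2H_k$ in place of $\xi$ and $n_k$ in place of $n$, whenever $n_k\to\infty$ and $n_k\le\bar n_k$.
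\end{corollary}
\begin{proof}
Since $\xi$ has no atoms, the vector of bin masses converges in law for each fixed $n$. A diagonal argument completes the proof.
\end{proof}

Informally, the coefficient in $m_n$ is the sum $-\frac34-\frac14+\log4$. The first term is the ballot correction of the Gaussian theory. The second comes from the Bessel drift, as for local times on trees \cite{Abe18,BL21}. The third appears because a high trajectory of $\Phi$ has accumulated variance about $\tau(v)$, and not $v$, by scale $v$.

\section{Properties of the forward field}\label{sec:prop}

We fix $t\in(0,1]$ and drop it from the notation. The process $X$ is a continuous martingale in the filtration $\cG_v=\cF_{t-e^{-v}}$. The letter $C$ denotes constants that depend only on the two bounds for $p$ in Assumption A and on $\sup g$. Any further dependence is shown by subscripts. The lower bound on $\mu$ is not used before Subsection \ref{sec:lower}.

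\subsection{Moments}
Let $N^f_s=\int_0^{s\wedge t}f(t-s')\,dM_{s'}$ for a function $f$ on $(0,1]$. By \eqref{equ:eta}, the window average $\bar\eta_v=e^v\eta(t-e^{-v},t]$ satisfies
\[
\bar\eta_v=O(1)+N^{p_v}_t,\qquad\text{where }\ p_v(y)=e^v\int_{(y-e^{-v})^+}^{y^+}p(y')\,dy'.
\]
Given $b\ge1$, we split $(0,1]$ into the \emph{shells} $(e^{-i-1},e^{-i}]$ for $0\le i<\lfloor b\rfloor$, and a last shell $(0,e^{-\lfloor b\rfloor}]$. Let $f_i$ be $e^{-i/2}$ times the supremum of $|f|$ on the $i$-th shell, and put $|f|_b=\sum_if_i$. While $t-s$ runs through the $i$-th shell, $\qv{N^f}$ increases by at most $f_i^2\bar\eta_i$. Since $|p'(y)|\le Cy^{-3/2}$, we have
\begin{equation}\label{equ:avg}
\bar\eta_b-X_b=O(1)+N^f_t,\qquad\text{where }\ f=p_b-p1_{[e^{-b},1]}\ \text{ and }\ |f|_b\le C .
\end{equation}

\begin{lemma}\label{lem:mom}
For $r\ge2$ and $b\ge1$,
\[
\|\bar\eta_b\|_r+\Big\|\sup_{v\le b}X_v\Big\|_r\le Crb\qquad\text{and}\qquad\Big\|\sup_s|N^f_s|\Big\|_r\le Cr\sqrt b\,|f|_b .
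\]
In particular, $\E\exp\big(\sup_{v\le b}\Phi_v^2/(Cb)\big)\le2$.
\end{lemma}
\begin{proof}
Let $\alpha=\max_{i\le b}\|\bar\eta_i\|_r<\infty$. The Burkholder--Davis--Gundy inequality for continuous martingales holds with constant $C\sqrt r$ \cite{Dav76}, so $\|\sup|N^f|\|_r\le C(r\alpha\sum f_i^2)^{1/2}$. For $f=p_v$ with $v\le b$, and for $f=p1_{[e^{-b},1]}$, every $f_i$ is at most $C$. Hence $\alpha\le C+C\sqrt{r\alpha b}$. This gives $\alpha\le Crb$, and the claims follow.
\end{proof}

\subsection{The quadratic variation}
The next result is the source of the constant $\log4$.

\begin{proposition}\label{pro:qv}
Define $E_v$ by
\begin{equation}\label{equ:qv}
\qv X_v=\int_0^vX_{v'}\,dv'+(\log4)X_v+E_v .
\end{equation}
Then $\|E_v\|_r\le Cr\sqrt v+Cv$ for $v\ge1$ and $r\ge2$.
\end{proposition}
\begin{proof}
Put $\delta=e^{-v}$ and $s=(t-\delta)^+$. Since $p(y)^2=1/y+O(y^{-1/2})$, the difference between $\qv X_v$ and $\int_0^s(t-s')^{-1}\eta(ds')$ is at most $C\sum_ie^{-i/2}\bar\eta_i$. This sum has $L^r$-norm at most $Cr$. By \eqref{equ:eta} and the stochastic Fubini theorem,
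\[
\int_0^s\frac{\eta(ds')}{t-s'}-\int_0^vX_{v'}\,dv'-(\log4)X_v=O(v)+N^f_t,
\]
where $f$ vanishes on $(0,\delta)$ and
\[
f(y)=\int_\delta^y\frac{p(y-y')-p(y)}{y'}\,dy'-(\log4)\,p(y)\qquad\text{for }y\ge\delta .
\]
The part $q$ of $p$ is bounded and $\frac12$-H\"older, so it contributes $O(1)$ to $f$. For the part $y^{-1/2}$ we use
\[
\int_\delta^y\frac{dy'}{y'\sqrt{y-y'}}=\frac1{\sqrt y}\Big(\log\frac y\delta+2\log\big(1+\sqrt{1-\delta/y}\big)\Big).
\]
Its contribution is therefore $2y^{-1/2}\log\frac{1+\sqrt{1-\delta/y}}2=O(\delta y^{-3/2})$. Thus $|f|_v\le C$, and Lemma \ref{lem:mom} applies.
\end{proof}

\subsection{Regular scales and the time change}
Let $J_v=\int_1^vE_{v'}\,(X_{v'}\vee v'^2/16)^{-2}\,dX_{v'}$, and let $C_0\ge2$ be a large constant, fixed in Lemma \ref{lem:reg}.

\begin{definition}
A scale $v\ge2$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $|E_v|<v^{1.7}$, \ $\qv X_v-\qv X_{v-1}<v^{2.2}$ \ and \ $\sup_{v/2\le v'\le v}|J_v-J_{v'}|<v^{-0.1}$;
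\item $v/2<\Phi_v<C_0v$.
\end{enumerate}
An interval is regular if all of its points are.
\end{definition}

The irregular scales form a closed adapted set. For $a\ge3$, let $\cI_a$ be the event that $[a-1,a]$ is not regular. Let $\cN_a$ be the event that (R1) fails somewhere in $[a-1,a]$ or that $\osc_{[a-1,a]}X>a^{1.7}$. Let $\Omega_b$ be the event that $\bar\eta_i\le C_0b^2$ for all integers $0\le i\le b$.

\begin{lemma}\label{lem:reg}
If $C_0$ is large enough, then for $a\ge3$ and $b\ge2$,
\[
\P(\cN_a)\le Ce^{-a^{1.1}/C},\qquad\big\|1_{\cI_a}e^{1.45\,\Phi_a}\big\|_2\le Ce^{0.8a},\qquad\P(\Omega_b^c)\le Ce^{-10b}.
\]
\end{lemma}
\begin{proof}
We may assume that $a$ is large, and we take $r=a^{1.1}$. By Lemma \ref{lem:mom}, the $L^r$-norm of $\qv X_a-\qv X_{a-2}\le C\bar\eta_{a-2}$ is at most $Ca^{2.1}$, and that of $\osc_{[a-1,a]}X$ is at most $Ca^{1.6}$. Cover $[a-1,a]$ by a grid of at most $2a$ points with mesh at most $1/a$. If $v$ lies between the neighbors $v_1$ and $v_2$, the monotonicity of $\qv X$ gives
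\[
|E_v|\le|E_{v_1}|+|E_{v_2}|+a^{-1}\sup_{[a-1,a]}X+(\log4)\osc_{[a-1,a]}X .
\]
So $\sup_{[a-1,a]}|E|$ also has $L^r$-norm at most $Ca^{1.6}$. By Markov's inequality, the oscillation bound and the first two conditions in (R1) fail on $[a-1,a]$ with probability at most $Ce^{-a^{1.1}}$. If those two conditions hold on $[(a-1)/2,a]$, then $\qv J$ increases there by at most $Ca\cdot a^{3.4-8+2.2}=Ca^{-1.4}$. The exponential martingale inequality bounds the probability that the third condition then fails by $2e^{-a^{1.2}/C}$. This proves the first claim.

On $\cI_a\setminus\cN_a$, either $\Phi_a\le0.55a$ or $\sup_{v\le a}\Phi_v\ge C_0(a-1)$. The second claim follows from the sub-Gaussian bound in Lemma \ref{lem:mom} and the Cauchy--Schwarz inequality. The third is Markov's inequality with $r=b$.
\end{proof}

On an interval $[a,b]$ where $X>0$, we set $dT=d\qv X/X$ and $T[a,b]=\int_a^bdT$. By It\^o's formula,
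\[
d\Phi=\frac{dX}{\sqrt X}-\frac{dT}{2\Phi}\qquad\text{and}\qquad d\qv\Phi=dT .
\]
Thus $\Phi$ is a Bessel process of dimension zero run with the clock $T$.

\begin{proposition}\label{pro:clock}
If $2\le a<b$ and $[a,b)$ is regular, then
\[
T[a,b]=b-a+c\log(\Phi_b/\Phi_a)+O(a^{-0.1}).
\]
In particular, $T[a,b]=\tau(b)-\tau(a)+O(1)$ and $\int_a^b\Phi^{-2}\,dT\le C/a$.
\end{proposition}
\begin{proof}
By \eqref{equ:qv}, the process $(\log4)X+E$ is continuous and of finite variation, and $T[a,b]-(b-a)$ is the integral of $1/X$ with respect to it. We integrate by parts and use $d(1/X)=-X^{-2}dX+X^{-3}d\qv X$ and $dX/X=d\log X+\frac12X^{-2}d\qv X$. This gives
\begin{multline*}
T[a,b]=b-a+(\log4)\log\frac{X_b}{X_a}+\frac{E_b}{X_b}-\frac{E_a}{X_a}+J_b-J_a\\
-\frac{\log4}2\int_a^b\frac{d\qv X}{X^2}-\int_a^b\frac{E\,d\qv X}{X^3}.
\end{multline*}
Since $X_v\ge v^2/16$, the ratios $E/X$ are $O(a^{-0.3})$ and the two integrals are $O(a^{-0.8})$. The last condition in (R1), used at $b,b/2,b/4,\dots$, gives $J_b-J_a=O(a^{-0.1})$. The remaining claims follow from (R2).
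\end{proof}

For $\beta>0$, let $\Lambda$ be the stochastic exponential of $\int_a^\cdot(\beta+\frac1{2\Phi})X^{-1/2}\,dX$, stopped at or before the first irregular scale after $a$. It\^o's formula gives
\begin{equation}\label{equ:Lambda}
\Lambda_v=\sqrt{\frac{\Phi_v}{\Phi_a}}\,\exp\Big(\beta(\Phi_v-\Phi_a)-\frac{\beta^2}2T[a,v]+\frac38\int_a^v\frac{dT}{\Phi^2}\Big).
\end{equation}
The driving martingale has bounded quadratic variation on bounded intervals, so $\Lambda$ is a true martingale. Under the measure $\Q$ with density process $\Lambda$, the stopped process $\beta T[a,v]-(\Phi_v-\Phi_a)$ is a Brownian motion run with the clock $T$. We always continue this Brownian motion independently after the stopping time.

\appendix
\section{Auxiliary results and the proof of the main theorem}\label{sec:app}

The following conventions hold throughout the appendix.
\begin{itemize}[label=-,leftmargin=1.5em]
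\item The level $x$ ranges over a fixed compact interval, on which constants may depend. We put $u=\log n$, $m=m_n+x$ and $\beta=m/\tau(u)$. All estimates are asserted for large $n$, with a threshold that may depend on the other parameters. In particular, $1.38\le\beta\le1.45$.
\item For $2\le v\le u$ we set
\[
D_v=\beta\tau(v)-\Phi_v,\quad h(v)=\min(v,u-v)^{1/10},\quad\bar v=1+\min(v,u-v),
\]
and $w(v)=v^{-1/2}e^{-\beta^2\tau(v)/2}$. We call $D$ the \emph{depth}. Note that $D_u=m-\Phi_u$ and that $|h(v)-h(v')|\le|v-v'|^{1/10}$.
\item The parameter $A\ge2$ is the height of a barrier, and
\[
[z]_v=1+(z+A+h(v))^+,\qquad V_v=[D_v]_v\,e^{-\beta D_v}/w(v),
\]
\[
\cB_b=\{D\ge-A-h\text{ on }[2,b]\},\qquad\cA=\cB_u\cap\{D_u\le A\}.
\]
We write $\cB_b(t)$, $\cA(t)$ and so on when the point $t$ matters.
\item Sums over $t$ run over $\T_n$. For events $\cE(t)$ we put $\|\cE\|_A=\sum_t\P(\cA(t)\cap\cE(t))$.
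\end{itemize}
Since $m=\sqrt2\,\tau(u)-\frac{c+2}{\sqrt2}\log u+x$, we have, uniformly in $v\in[2,u]$,
\[
e^vv^{-3/2}w(v)=\exp\Big(-(c+2)\big(\log v-\tfrac vu\log u\big)-\sqrt2\,x\tfrac vu+o(1)\Big).
\]
The function $(\log y)/y$ decreases for $y\ge e$, so $-C\le\log v-\frac vu\log u\le\log\bar v+C$. Therefore
\begin{equation}\label{equ:w}
C^{-1}\bar v^{-C}\le e^vv^{-3/2}w(v)\le C,\qquad\text{and}\qquad w(u-\ell)\sim e^{\ell-\sqrt2\,x}u^{3/2}/n\ \text{ for fixed }\ell .
\end{equation}

\subsection{First-moment bounds}
We begin with a standard ballot estimate, in a form that allows an uncertain terminal time.

\begin{lemma}\label{lem:ballot}
Let $W$ be a standard Brownian motion, and let $y,z,B\ge1$, $S\ge0$ and $z_0\in\R$. Consider the event that for some $S'\ge0$ we have $|S'-S|\le B$, $|W_{S'}-z_0|\le B$ and
\[
W_s\ge\max\big(-y-s^{1/10},\ z_0-z-(S'-s)^{1/10}\big)\qquad\text{for all }s\le S'.
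\]
Its probability is at most $C_B\,yz\,(1+S)^{-3/2}$.
\end{lemma}
\begin{proof}
Let $\nu=\inf\{s:W_s<-y-s^{1/10}\}$. Both $1_{\{\nu>S\}}$ and $W_S^+$ are increasing functions of the increments of $W$. Harris' inequality and optional stopping give
\[
\sqrt{S/2\pi}\;\P(\nu>S)\le\E[W_S+y+S^{1/10};\nu>S]=y+\E(\nu\wedge S)^{1/10}.
\]
This first yields $\P(\nu>S)\le CyS^{-2/5}$ for $S\ge1$. Hence $\E\nu^{1/10}\le Cy$, and then $\P(\nu>S)\le CyS^{-1/2}$.

We may assume that $S\ge3B$. Stop at the first time after $S-B$ at which $|W-z_0|\le B$. With probability at least $1/C_B$, the path then moves by less than $1$ until time $S+B$. So it suffices to treat the fixed time $S'=S+B$, with $z+C_B$ and $B+1$ in place of $z$ and $B$. Apply the bound on $\P(\nu>\cdot)$ to the first third of the path and to the time reversal of the last third. Given these two pieces, the middle increment lies in the required interval with probability at most $C_BS^{-1/2}$.
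\end{proof}

\begin{lemma}\label{lem:cond}
Let $2\le a\le b\le u$, where $a$ is a $(\cG_v)$-stopping time and $b$ is deterministic. Let $\cE$ be the event that, for some $v\in[a\vee(b-1),b]$, the interval $[a,v)$ is regular, $D\ge-A-h$ on $[a,v]$, and $|D_v-z|\le1$. Then
\begin{equation}\label{equ:cond}
\P(\cE\mid\cG_a)\le C\,V_a\,[z]_b\,e^{\beta z}\,w(b)\,(1+b-a)^{-3/2}.
\end{equation}
Suppose that $|f|_b\le\Gamma$, and let $N^*$ be the supremum of $|N^f_s-N^f_{t-e^{-a}}|/b$ over $s\ge t-e^{-a}$. Then for each $\lambda>0$ the same bound holds for $\E[e^{\lambda N^*};\cE\cap\Omega_b\mid\cG_a]$, with $C_{\lambda,\Gamma}$ in place of $C$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the first scale $v\ge a$ that is irregular, or equals $b$, or satisfies $v\ge b-1$ and $|D_v-z|\le1$. On $\cE$ the defining properties hold with $v=\zeta$. We stop $\Lambda$ at $\zeta$. By \eqref{equ:Lambda} and Proposition \ref{pro:clock},
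\[
\Lambda_\zeta\ge C^{-1}e^{\beta(D_a-z)}\,w(a)/w(b)\qquad\text{on }\cE .
\]
On $[a,\zeta]$ we have $D_v-D_a=W_{T[a,v]}+O(1)$ and $T[a,v]=\tau(v)-\tau(a)+O(1)$, where $W$ is a $\Q$-Brownian motion independent of $\cG_a$. Moreover, $h(v)\le h(a)+(v-a)^{1/10}$ and $h(v)\le h(b)+(b-v)^{1/10}$. Lemma \ref{lem:ballot}, with $S=\tau(b)-\tau(a)\ge b-a$ and $z_0=z-D_a$, gives
\[
\Q(\cE\mid\cG_a)\le C\,[D_a]_a\,[z]_b\,(1+b-a)^{-3/2},
\]
and \eqref{equ:cond} follows.

For the second claim, fix $\gamma\ge0$ and let $N'$ be the increment of $\pm N^f/b$ after time $t-e^{-a}$. Stop $N'$ when it reaches $\gamma$. Stop it also when the sum, over the shells, of the square roots of the increments of $\qv{N'}$ exceeds $\sqrt{C_0}\,\Gamma$; this does not happen on $\Omega_b$. Then $\qv{N'}\le C_\Gamma$. Before $\zeta$, the clock $T$ advances by at most $C$ in each shell. By the Kunita--Watanabe inequality, the total variation of $\qv{N',\Phi}$ on $[a,\zeta]$ is therefore at most $C_\Gamma$.

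Now add $(\lambda+1)N'$ to the martingale that drives $\Lambda$. Under the new measure, $D_v-D_a$ is still a time-changed Brownian motion up to an error bounded by $C_{\lambda,\Gamma}$. On the event that $N'$ reaches $\gamma$, the new density is at least $e^{(\lambda+1)\gamma}\Lambda_\zeta/C_{\lambda,\Gamma}$. So the bound \eqref{equ:cond} for $\cE\cap\Omega_b\cap\{N^*\ge\gamma\}$ gains the factor $C_{\lambda,\Gamma}e^{-(\lambda+1)\gamma}$. It remains to sum over integers $\gamma$.
\end{proof}

Let $\cE_a$ be the event that $[a,u)$ is regular, $D\ge-A-h$ on $[a,u]$, and $D_u\le A$. Since $u\le a(1+u-a)$, Lemma \ref{lem:cond} and \eqref{equ:w} give
\begin{equation}\label{equ:branch}
\P(\cE_a\mid\cG_a)\le C_A\,e^{a-u}\,\bar a^{\,C}\,[D_a]_a\,e^{-\beta D_a}.
\end{equation}
If $D_a\ge h(a)$, the right-hand side is at most $C_Ae^{a-u}e^{-h(a)}$.

\begin{lemma}[Entropic repulsion]\label{lem:rep}
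For deterministic $a\ge2$, $K\ge2a$ and $\ell\ge1$,
\[
\P\big(\cE_a,\ D_v\le h(v)\text{ for some }v\in[K,u-\ell]\ \big|\ \cG_a\big)\le C_A\,V_a\,e^{-u}\,(K^{-1/5}+\ell^{-1/5}).
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the first such $v$, and suppose that $\nu\in[i-1,i]$ and $|D_\nu-z|\le1$ for integers $i$ and $z$. There are at most $C_A\bar i^{1/10}$ possible values of $z$, and $[z]_i\le C_A\bar i^{1/10}$ for each of them. Apply \eqref{equ:cond} from $\nu$ to $u$, and then from $a$ to $i$. The factors $e^{\pm\beta z}$ and $w(i)^{\pm1}$ cancel, so the contribution of $i$ is at most
\[
C_A\,V_a\,\bar i^{\,3/10}\,w(u)\,i^{-3/2}(1+u-i)^{-3/2}\le C_A\,V_a\,e^{-u}\,\bar i^{\,-6/5}.
\]
Summing over $i$ completes the proof.
\end{proof}

The next lemma removes the regularity requirement by restarting at the last irregular scale.

\begin{lemma}\label{lem:uncond}
For $2\le b\le u$ and $z\in\R$,
\[
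\P(\cB_b,\ |D_b-z|\le1)\le CA\,[z]_b\,e^{\beta z}\,w(b)\,b^{-3/2}\le CA\,[z]_b\,e^{\beta z-b}.
\]
If we also require that $[j,b)$ is not regular, the bounds gain a factor $e^{-0.1j}$. If $|f|_b\le\Gamma$, the bounds hold for $\E[e^{\lambda\sup|N^f|/b};\cB_b\cap\Omega_b,\ |D_b-z|\le1]$, with $C_{\lambda,\Gamma}$ in place of $C$.
\end{lemma}
\begin{proof}
Consider the smallest $a\in\{b,b-1,\dots\}\cap[2,b]$ for which $[a,b)$ is regular. Then $\cI_a$ occurs, provided that we let $\cI_a$ be the sure event for $a<3$. We apply \eqref{equ:cond} for each possible value of $a$. Since $[D_a]_a\le CAa$ and $\beta^2/2\ge0.95$, Lemma \ref{lem:reg} gives
\[
\|1_{\cI_a}V_a\|_2\le CA\,a^{3/2}e^{-0.95a}\,\|1_{\cI_a}e^{\beta\Phi_a}\|_2\le CA\,a^{3/2}e^{-0.15a}.
\]
We also have $(1+b-a)^{-3/2}\le a^{3/2}b^{-3/2}$. Summing over $a\ge2$, or over $a\ge j$, proves the first two claims.

For the third, let $N^\circ$ be the supremum of $|N^f|/b$ up to time $t-e^{-a}$. On $\Omega_b$, the quadratic variation of $N^f/b$ at that time is at most $C_0\Gamma^2$. On the $\cG_a$-measurable event where this bound holds, $e^{\lambda N^\circ}$ has $L^2$-norm at most $C_{\lambda,\Gamma}$. Combine the second part of Lemma \ref{lem:cond} with the Cauchy--Schwarz inequality.
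\end{proof}

\begin{proposition}\label{pro:loc}
The following statements hold.
\begin{enumerate}
\item\label{i:mass} $\P(\cA(t))\le C_A/n$, and $\|\{[j,u)\text{ is not regular}\}\|_A\le C_Ae^{-0.1j}$.
\item\label{i:osc} If $|f|_u\le\Gamma$, then $\|\{\sup|N^f|>\gamma u\}\|_A\le C_{A,\Gamma}\,e^{-\gamma}+o(1)$.
\item\label{i:rep} $\limsup_n\|\{D_v\le h(v)\text{ for some }v\in[K,u-\ell]\}\|_A\to0$ as $K,\ell\to\infty$.
\item\label{i:bar} There is $\eps(A)$, tending to $0$ as $A\to\infty$, such that with probability at least $1-\eps(A)$ the event $\cB_u(t)$ occurs for every $t\in(0,1]$, and $\cA(t)$ occurs for every $t\in\T_n$ with $\Psi_n(t)>m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts \eqref{i:mass} and \eqref{i:osc} follow from Lemma \ref{lem:uncond} with $b=u$ and from $n\P(\Omega_u^c)\to0$. For \eqref{i:rep}, use \eqref{i:mass} to restrict to the event that $[j,u)$ is regular. Then apply Lemma \ref{lem:rep} with $a=j$, noting that $\E V_j\le C_{A,j}$, and let $j\to\infty$ last.

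We turn to \eqref{i:bar}. For fixed $k_0$, the field $\Phi$ is a.s.\ bounded on $\{v\le k_0\}$. So the barrier holds there for all $t$ with probability tending to $1$ as $A\to\infty$. Suppose that it holds for all $t$ up to an integer scale $k\ge k_0$, but fails at some $(v,t')$ with $v\in(k,k+1]$. Put $\delta=e^{-k}$, and cover $(0,1]$ by at most $2e^k$ intervals $[t-\delta,t]$ with $t\in(0,1]$.

Fix one such interval containing $t'$, and let $\tilde p(y)=p(y\vee e^{-k-1})$. The stochastic integrals defining $X_v(t')$ and $X_k(t)$ do not change if $\tilde p$ replaces $p$. Writing $\tilde p(t'-s)-\tilde p(t-s)$ as the integral of its derivative, we obtain
\[
|X_v(t')-X_k(t)|\le\Delta:=C+2\sup|N^f|+\frac1\delta\int_0^\delta\sup|N^{f^y}|\,dy,
\]
where $f=\tilde p1_{(0,2\delta]}$, $f^y=\delta\,\tilde p'(\cdot-y)$, and the martingales are those attached to $t$. We have $|f|_k+|f^y|_k\le C$. By convexity, the last bound of Lemma \ref{lem:uncond} holds with $e^{20\Delta/k}$ as the integrand.

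Let $i\ge0$ be an integer with $|D_k(t)+A+h(k)-i|\le1$. Then $\Phi_v(t')-\Phi_k(t)\ge i-2$ and $\Phi_v(t')\ge k$, so $\Delta/k\ge(i-2)/4$. The probability of a failure in this interval is therefore at most
\[
\P(\Omega_k^c)+CA\,e^{-k}\sum_{i\ge0}(1+i)\,e^{\beta(i-A-h(k))-5i}\le Ce^{-10k}+Ce^{-k-A-h(k)}.
\]
The sum over all intervals and all $k\ge k_0$ is at most $Ce^{-9k_0}+Ce^{-A}$.

Finally, if $\Psi_n(t)>m$ and $D_u(t)>A$, then $\bar\eta_u-X_u\ge uD_u/4$. By \eqref{equ:avg} and Lemma \ref{lem:uncond} with $\lambda=20$, the expected number of such $t$ for which $\cB_u(t)$ occurs is at most $Ce^{-A}+o(1)$.
\end{proof}

Take $x=0$. On $\cA(t)$ we have $|\Phi_u(t)-m_n|\le A$. So \eqref{equ:avg} and part \eqref{i:osc} give
\begin{equation}\label{equ:close}
\lim_{y\to\infty}\limsup_n\big\|\{|\Psi_n-m_n|>y\}\big\|_A=0 .
\end{equation}
Together with part \eqref{i:bar}, this proves that
\begin{equation}\label{equ:upper}
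\lim_{y\to\infty}\limsup_n\P\Big(\max_{t\in\T_n}\Psi_n(t)>m_n+y\Big)=0 .
\end{equation}

\subsection{Sharp one-point asymptotics}
Fix $\ell'\ge0$, put $b=u-\ell'$, and let $K$ be large. On the event
\[
\cW=\{K/2<\Phi_K<\sqrt2\,K-K^{1/20}\}
\]
we define $\hat\tau=K+c\log(\Phi_K/\sqrt2)$ and $\tD_v=\beta(\hat\tau+T[K,v])-\Phi_v$. If $[K,v)$ is regular, Proposition \ref{pro:clock} gives
\begin{equation}\label{equ:tD}
\frac{\tD_v-D_v}\beta=T[K,v]-\tau(v)+\hat\tau=c\log\frac{\Phi_v}{\sqrt2\,v}+O(K^{-0.1}).
\end{equation}
Hence $|\tD_v-D_v|\le A_0$ for a constant $A_0\ge2$. From now on we assume that $A\ge A_0$. Let $\cS$ be the event that $[K,b)$ is regular and $\tD>0$ on $[K,b]$. Put
\[
\Xi=\sum_{j=K,K+1,\dots}e^{2j}\,\P(\cN_j\mid\cG_K),\qquad\text{so that }\ \E\,\Xi\le Ce^{-K^{1.1}/C}.
\]

\begin{lemma}\label{lem:sharp}
Let $F\ge0$ be continuous and compactly supported, with $F=0$ on $(-\infty,0]$. Put $c_F=c_0e^{\ell'}\int ze^{\sqrt2z}F(z)\,dz$, where $c_0>0$ is an absolute constant. There are $\eps_K\to0$ such that, on $\cW$,
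\[
\Big|n\,\E[F(D_b);\cS\mid\cG_K]-c_Fe^{-\sqrt2\,x}\phi_K(\Phi_K)\Big|\le\eps_K\,\phi_K(\Phi_K)+C_{F,\ell'}\big(e^{-0.1K}+\Xi\big).
\]
The rate $\eps_K$ depends only on $F$, $\ell'$ and the quantities on which $C$ depends.
\end{lemma}
\begin{proof}
We condition on $\cG_K$ throughout. Let $\zeta$ be the minimum of $b$ and the first irregular scale after $K$, and take $\Lambda$ on $[K,\zeta]$. Under $\Q$ we have $\tD_v=W_{T[K,v]}$, where $W$ is a Brownian motion started at $y=\tD_K$. On $\cW$, the ratio $y/(\sqrt2K-\Phi_K)$ tends to $1$ as $n\to\infty$ and then $K\to\infty$.

Put $S=\tau(b)-\hat\tau$ and $\kappa=CK^{-0.1}$. By \eqref{equ:tD}, $T[K,\zeta]\le S+A_0$, and $|T[K,b]-S|\le A_0$ on $\{\zeta=b\}$. If in addition $D_b$ or $\tD_b$ is $O(\sqrt u)$, then
\[
|T[K,b]-S|\le\kappa\qquad\text{and}\qquad|\tD_b-D_b|\le\kappa .
\]
Let $G(z)=e^{\sqrt2z}F(z)$. On $\cS$, formula \eqref{equ:Lambda} now gives
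\[
\Lambda_b^{-1}F(D_b)=(1+O(\kappa))\,\Theta\,G(D_b),\qquad\text{where }\ \Theta=2^{-1/4}\sqrt{\Phi_K}\;e^{\beta\Phi_K-\beta^2\hat\tau/2}\,w(b).
\]

Let $G^+$ be the supremum of $G(W_s+z)$ over $|s-S|\le\kappa$ and $|z|\le\kappa$, multiplied by the indicator that $W>0$ on $[0,S-\kappa]$. Let $G^-$ be the corresponding infimum, multiplied by the indicator that $W>0$ on $[0,S+\kappa]$ and $\osc_{[S-A_0,S+A_0]}W\le\sqrt u$. Then
\[
G^-1_{\{\zeta=b\}}\le G(D_b)1_{\cS}\le G^+ .
\]
The transition density of Brownian motion killed at $0$ is at most $\sqrt{2/\pi}\,yzs^{-3/2}$, and is asymptotic to this quantity as $s\to\infty$. The oscillation condition fails with probability at most $Ce^{-u/C}$. The Markov property at time $S-\kappa$ and dominated convergence give
\[
\E^{\Q}G^\pm=\sqrt{2/\pi}\;y\,u^{-3/2}\Big(\int zG(z)\,dz+o(1)\Big)
\]
as $n\to\infty$ and then $K\to\infty$. By \eqref{equ:w}, $n\Theta yu^{-3/2}$ is asymptotic, in the same sense, to an absolute constant times $e^{\ell'-\sqrt2x}\phi_K(\Phi_K)$. This identifies the main term.

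It remains to bound $\Theta\,\E^\Q[G^-;\zeta<b]$. If $G^->0$, then $\tD_\zeta\ge-2\sqrt\zeta$. Indeed, either $T[K,\zeta]\le S+\kappa$, in which case $\tD_\zeta>0$, or $\zeta\ge b-C$, in which case the oscillation condition applies. By the strong Markov property and the bound on the killed density,
\[
\E^\Q[G^-\mid\cG_\zeta]\le C_F\,(1+|\tD_\zeta|)\,(1+b-\zeta)^{-3/2}.
\]
By \eqref{equ:Lambda} and \eqref{equ:tD}, $\Theta\Lambda_\zeta\le Ce^{-\beta D_\zeta}w(b)/w(\zeta)$. Returning to $\P$ and using \eqref{equ:w}, we get
\[
n\Theta\,\E^\Q[G^-;\zeta<b]\le C_{F,\ell'}\,\E\big[\zeta^Ce^{\zeta-\beta D_\zeta};\ \zeta<b,\ D_\zeta\ge-3\sqrt\zeta\,\big].
\]
On this event $\Phi_\zeta<C_0\zeta$, so there are two ways for $\zeta$ to be irregular. If $\Phi_\zeta=\zeta/2$, then $\zeta-\beta D_\zeta\le-0.17\zeta$. Otherwise (R1) fails at $\zeta$. Then $\cN_j$ occurs for some $j\in\{K,K+1,\dots\}$ with $\zeta\in[j-1,j]$, and the integrand is at most $Ce^{2j}$.
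\end{proof}

For $K/2\le\Phi_K\le\sqrt2K$ and large $n$, the definitions give
\begin{equation}\label{equ:phiV}
C^{-1}\,\frac{e^{-\beta D_K}}{w(K)}\le(1+\Phi_K)^{\frac12-c}e^{\sqrt2\Phi_K-K}\le C\,\frac{e^{-\beta D_K}}{w(K)}.
\end{equation}

\begin{corollary}\label{cor:phi}
For large $K$, $\E[\phi_K(\Phi_K);\cB_K\setminus\cW]\le C_A/K$ and $\E[\phi_K(\Phi_K);\cB_K]\le C_A$.
\end{corollary}
\begin{proof}
On $\{\Phi_K\le K/2\}$ we have $\phi_K(\Phi_K)\le Ce^{-0.2K}$. On the rest of $\cW^c$, either $\phi_K(\Phi_K)=0$ or $0\le D_K\le2K^{1/20}$. By \eqref{equ:phiV} and Lemma \ref{lem:uncond}, this part contributes at most $C_AK^{1/20+1/20+1/10-3/2}$.

For the second claim, apply Lemma \ref{lem:sharp} with $\ell'=0$ and a fixed nonzero $F\le1$ supported in $[1,2]$. The event $\cB_K\cap\cW\cap\cS\cap\{F(D_u)>0\}$ is contained in $\cA$, whose probability is at most $C_A/n$.
\end{proof}

The last few scales are asymptotically Gaussian. Fix $\ell\ge1$ such that $R=e^\ell$ is an integer, and suppose that $R'=e^{\ell'}\ge2R$. For $0\le i<R$ put
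\[
\tilde X^i=X_b+\int_{t-e^{-b}}^tp_u(t-\tfrac in-s)\,dM_s .
\]
This is an approximation of $\bar\eta_u(t-i/n)=\Psi_n(t-i/n)^2/4$. Let $\tilde\cL$ be the event that
\begin{gather*}
\tilde X^0>m^2/4\ge\max_{0<i<R}\tilde X^i,\qquad D_u\le A,\\
D\ge h\text{ on }[b,u-\ell],\qquad D\ge-A-h\text{ on }[b,u].
\end{gather*}

\begin{lemma}\label{lem:local}
There is a continuous function $F_0:\R\to[0,1]$, vanishing on $(-\infty,0]$ and depending only on $A$, $\ell$ and $\ell'$, with the following property. For each $\Gamma$,
\[
\P(\tilde\cL\mid\cG_b)=F_0(D_b)+o(1)
\]
uniformly in $t$ and uniformly on $\{|D_b|\le\Gamma\}$, apart from an event of probability at most $n^{-2}$.
\end{lemma}
\begin{proof}
On $\{|D_b|\le\Gamma\}$ we have $X_b\sim u^2/2$, and hence $s_0:=t-e^{-b}>0$. Put $B^n_y=\sqrt{n/X_b}\,(M_{s_0+y/n}-M_{s_0})$ for $0\le y\le R'$. By \eqref{equ:eta},
\[
X_b\,(\qv{B^n}_y-y)=n\,\eta(s_0,s_0+y/n]-yX_b=O(R')+N^f_t,\qquad\text{where }|f|_u\le C_{\ell'}.
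\]
We use Lemma \ref{lem:mom} with $r=u^{1.1}$ on a grid of values of $y$ with mesh about $1/u$. Except with probability $n^{-3}$, the right-hand side is at most $u^{1.7}$ in absolute value on the whole grid. Outside a $\cG_b$-measurable event of probability $n^{-2}$, the conditional probability of a failure is at most $1/n$. So $\qv{B^n}_y\to y$ uniformly in $y$, in conditional probability. By the Dambis--Dubins--Schwarz theorem, $B^n$ is uniformly close, in conditional probability, to a Brownian motion independent of $\cG_b$.

The kernels $n^{-1/2}p(y/n)$ on $[1,R']$ and $n^{-1/2}p_u(y/n)$ on $[0,R']$ converge, uniformly and in variation, to $y^{-1/2}$ and $2\sqrt y-2\sqrt{(y-1)^+}$. We integrate by parts. The process $(X_{b+v}-X_b)/\sqrt{X_b}$, $0\le v\le\ell'$, and the variables $(\tilde X^i-X_b)/\sqrt{X_b}$ then converge jointly in conditional law. The limits are a standard Brownian motion and nondegenerate Gaussian variables, and their joint law depends only on $\ell$ and $\ell'$. Moreover,
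\[
D_{b+v}=D_b+\sqrt2\,v-\frac{X_{b+v}-X_b}{\sqrt{X_b}}+o_{\P}(1),\qquad\frac{m^2/4-X_b}{\sqrt{X_b}}=D_b+\sqrt2\,\ell'+o(1),
\]
and $h(b+v)=(\ell'-v)^{1/10}$.

Thus $\tilde\cL$ compares $D_b$ with finitely many random variables, which converge jointly. Each limit is either a nondegenerate Gaussian variable or the supremum of a Brownian motion plus a continuous function that is smooth near $0$. In both cases it has no atoms. So the limiting probability $F_0$ is continuous, and the convergence is uniform on compact sets. Finally, $\tilde\cL$ requires $D_b>0$.
\end{proof}

\subsection{A lower bound for the maximum}\label{sec:lower}
We first show that a small amount of immigration produces a high point with a probability that is not too small. In the next lemma $u$ need not be the logarithm of an integer; the one-point estimates above did not use this.

\begin{lemma}\label{lem:small}
Suppose that $g(t)=\theta\int_0^tp$, and that the cumulants of $f*\eta$ are given by the recursion in (F1), with $p(y)\,dy$ and $\theta\,dt$ in place of $\rho$ and $\mu$. Let $x=0$, and let $\T$ be the intersection of $[\frac12,1]$ with a translate of $e^{-u}\mathbb Z$. If $\theta\le1/C$, then
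\[
\liminf_{u\to\infty}\P\Big(\max_{t\in\T}\Phi_u(t)\ge m-A_0\Big)\ge\theta^{1.7}.
\]
\end{lemma}
\begin{proof}
Put $K=(\log(1/\theta))^{0.95}$. As $\theta\to0$, we have $e^{-K^{1.1}/C}=o(\theta^2)$ and $e^{K}=\theta^{-o(1)}$.

\emph{Step 1.} We claim that $\P(0.9K\le\Phi_K(t)\le1.1K)\ge\theta^{1.6}$ for $t\in[\frac12,1]$. Choose a continuous $f$ with $0\le f\le e^K1_{(0,e^{-K}]}$ and $\int f=1/2$, and let $c_1=\frac12\inf\sqrt y\,p(y)$. Since $p(y-y')\ge2c_1y^{-1/2}$, induction in the cumulant recursion gives
\[
\psi_r(y)\ge c_1^{2r-1}\,y^{-1/2}\,(K+\log y)^{r-1}\qquad\text{for }e^{-K}\le y\le1 .
\]
All cumulants of $(f*\eta)(t)\le\bar\eta_K$ are nonnegative, so its $r$-th moment is at least its $r$-th cumulant. Hence $\E\bar\eta_K^r\ge\theta\,(rK/C)^r$ for integers $r\ge K$. By H\"older's inequality and Lemma \ref{lem:mom},
\[
\P\big(\bar\eta_K^r\ge\tfrac12\E\bar\eta_K^r\big)\ge\big(\tfrac12\E\bar\eta_K^r\big)^{3/2}\big(\E\bar\eta_K^{3r}\big)^{-1/2}\ge\theta^{3/2}C^{-r}.
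\]
Take $r=\lceil\eps_0\log(1/\theta)\rceil$ with a small constant $\eps_0$. Then $\theta^{1/r}\ge e^{-1/\eps_0}$ and $r/K\to\infty$. So $\P(\bar\eta_K\ge K^2)\ge\theta^{1.55}$ for small $\theta$.

By \eqref{equ:avg} and Lemma \ref{lem:mom}, we have $|\bar\eta_K-X_K|\le K^{1.7}$ and $\qv X_K\le K^{3.2}$, except with probability $Ce^{-K^{1.1}}$. Thus $X$ hits $K^2/4$ before scale $K$ with probability at least $\theta^{1.55}/2$. Given this, the probability that it then moves by more than $K^2/25$ before its quadratic variation exceeds $K^{3.2}$ is at most $2e^{-K^{0.8}/C}$. The claim follows.

\emph{Step 2.} Take $A=A_0$, and let $\hat Y_t$ be the indicator of
\[
\{0.9K\le\Phi_K\le1.1K\}\cap\cE_K\cap\{D\ge h\text{ on }[2K,u-K]\}.
\]
On the first of these events, $\phi_K(\Phi_K)\ge1$, and $V_K\le C\phi_K(\Phi_K)$ by \eqref{equ:phiV}. Apply Lemma \ref{lem:sharp} with $\ell'=0$ and the function $F$ from the proof of Corollary \ref{cor:phi}, and subtract the bound of Lemma \ref{lem:rep}. On that event we get
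\[
e^u\,\E[\hat Y_t\mid\cG_K]\ge(c_F-\eps_K-CK^{-1/5})\,\phi_K(\Phi_K)-C(e^{-0.1K}+\Xi).
\]
Together with Step 1, this gives $\sum_{t\in\T}\E\hat Y_t\ge\theta^{1.6}/C$.

For $t<t'$ in $\T$, put $v=-\log(t'-t)$ and apply \eqref{equ:branch} to the point $t'$ at scale $v\vee K$. The resulting bound for $\E[\hat Y_{t'}\mid\cF_t]$ is $Ce^{K-u}$ if $v\le K$, and $Ce^{v-u-h(v)}$ if $2K\le v\le u-K$. For the remaining $v$ it is $e^{v-u+o(K)}$. Hence $\sum_{t'>t}\E[\hat Y_{t'}\mid\cF_t]\le Ce^K$. The second-moment method gives $\P(\sum\hat Y_t\ge1)\ge\theta^{1.6}e^{-K}/C\ge\theta^{1.7}$.
\end{proof}

\begin{proposition}\label{pro:lower}
Under Assumption A, $\lim_{y\to\infty}\liminf_n\P\big(\max_{t\in\T_n}\Psi_n(t)\ge m_n-y\big)=1$.
\end{proposition}
\begin{proof}
Let $d$ be a large integer, and let $\mu\ge\sigma\theta_0\,dt$ on $[0,1]$. By (F1), we may write $\xi$ as a sum of independent Feller random measures. There is one with immigration $\sigma\theta_0\,dt$ on each interval $[i/d,(i+1)/d]\subseteq I$, and one more for the rest of $\mu$. The martingales $M$ add up, and hence so do the nonnegative fields $X$. So $\Phi$ dominates the field of each summand.

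Map the interval of the $i$-th summand onto $[0,1]$, and multiply its $\eta$ by $d$ and its $M$ by $\sqrt d$. The result satisfies \eqref{equ:eta} and the hypotheses of Lemma \ref{lem:small}, with kernel $d^{-1/2}p(\cdot/d)$ and $\theta=\theta_0d^{-1/2}$. The bounds on the kernel are uniform in $d$. The field $\Phi$ keeps its values, and its scales are shifted by $\log d$. By independence,
\[
\limsup_n\P\Big(\max_{t\in\T_n}\Phi_u(t)<m_n-\sqrt2\log d-A_0-1\Big)\le(1-\theta^{1.7})^{|I|d-2}.
\]
The right-hand side tends to $0$ as $d\to\infty$, because $d\,\theta^{1.7}\to\infty$. Now fix $d$, and take $x=0$ and $A$ large. By Proposition \ref{pro:loc}\eqref{i:bar}, with high probability $\cA(t)$ occurs for some $t\in\T_n$. The claim follows from \eqref{equ:close}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
From now on, $x$ is uniformly distributed on a compact interval $I'$, independent of $\xi$, and included in $\cF_0$. All previous estimates hold conditionally on $x$. The averaging is needed only in the proof of Lemma \ref{lem:mean}. With $R=e^\ell$ as above, put
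\begin{gather*}
\cP(t)=\cA(t)\cap\{[K,u)\text{ is regular}\}\cap\{D\ge h\text{ on }[K,u-\ell]\},\\
\cL(t)=\Big\{\Psi_n(t)>m\ge\max_{0<i<R}\Psi_n(t-i/n)\Big\},\\
Y_t=1_{\cP(t)\cap\cL(t)},\qquad\delta=e^{-K},\qquad\lambda_t=\E[Y_t\mid\cF_{t-\delta}],\qquad\Sigma=\sum_t\lambda_t .
\end{gather*}
Then $Y_t$ is $\cF_t$-measurable, $\E\Sigma\le C_A$, and $Y_tY_{t'}=0$ for $0<|t-t'|<R/n$. By \eqref{equ:branch}, $\E[Y_t\mid\cG_v(t)]\le C_Ae^{v-u-h(v)}$ for $K\le v\le u-\ell$. Consequently, for every $s$,
\begin{equation}\label{equ:pair}
\sum_{R/n\le t-s\le2\delta}\E[Y_t\mid\cF_s]\le\kappa_0\qquad\text{and}\qquad\sum_{|t-s|\le\delta}\lambda_t\le\kappa_0,
\end{equation}
where $\kappa_0=C_A\big(e^{-K^{1/10}/2}+e^{-\ell^{1/10}/2}\big)$.

\begin{lemma}\label{lem:mean}
Given $A$, $\ell$ and $\kappa>0$, there is a constant $c_*\ge0$ such that, for all large $K$,
\[
\sum_t\E\Big|\lambda_t-\tfrac1n\,c_*\,e^{-\sqrt2\,x}\,\phi_K(\Phi_K(t))\,1_{\cB_K(t)}\Big|\le\kappa .
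\]
\end{lemma}
\begin{proof}
We choose $\ell'$, $\Gamma$ and $K$ large, in this order. Let $\chi:\R\to[0,1]$ be the piecewise linear function that equals $1$ up to $\Gamma-1$ and $0$ from $\Gamma$ on. With $b=u-\ell'$, put
\[
\tilde Y_t=\chi(D_b)\,1_{\cB_K\cap\cW\cap\cS\cap\tilde\cL}.
\]
Both $Y_t$ and $\tilde Y_t$ vanish outside $\cA(t)$. By \eqref{equ:tD}, they agree on $\cA(t)$ unless one of the following happens:
\begin{enumerate}[(a)]
\item $[K,u)$ is not regular, or $D_v\le h(v)$ for some $v\in[K,b]$;
\item for some $i<R$, the level $m^2/4$ separates $\bar\eta_u(t-i/n)$ from $\tilde X^i$;
\item $D_b>\Gamma-1$.
\end{enumerate}
We estimate these events in $\|\cdot\|_A$ using Proposition \ref{pro:loc}. The event (a) is small for large $K$ and $\ell'$, by parts \eqref{i:mass} and \eqref{i:rep}.

For (b), we have $\bar\eta_u(t-i/n)-\tilde X^i=O(1)+N^f_t$, where $f=(p_u(\cdot-i/n)-p)1_{(e^{-b},1]}$ and $|f|_u\le CR/R'$. By part \eqref{i:osc} applied to $R'f/R$, the event $\{|N^f_t|>u/\sqrt{R'}\}$ is small for large $\ell'$. Outside it, (b) implies that $|\Psi_n(t-i/n)-m_n-x|\le C/\sqrt{R'}$. Now $\cA(t)$ is contained in the corresponding event for the level $0$ and the height $A+\max_{I'}|x|$. That event does not depend on $x$, and $x$ has a bounded density. So this case contributes at most $C_AR/\sqrt{R'}$.

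On $\cA(t)$, the event (c) implies that $X_u-X_b\ge(\Gamma-1-A)u/4$. It is small for large $\Gamma$, by part \eqref{i:osc}. We can therefore arrange that $\sum_t\E|Y_t-\tilde Y_t|\le\kappa/2$.

Put $F=\chi F_0$. By Lemma \ref{lem:local}, replacing $\chi(D_b)1_{\tilde\cL}$ by $F(D_b)$ changes $\E[\tilde Y_t\mid\cG_K]$ by amounts whose $L^1$-norms sum to $o(1)$. Here we use that $\sum_t\P(\cB_b,\,|D_b|\le\Gamma)$ is bounded in $n$, by Lemma \ref{lem:uncond}. Lemma \ref{lem:sharp} and Corollary \ref{cor:phi} finish the proof, with $c_*=c_F$.
\end{proof}

The constant $c_*$ is an explicit function of $(A,\ell,\ell',\Gamma)$ alone, and each of these parameters only has to be large given the preceding ones. A single choice therefore serves any finite collection of intervals $I'$ and pairs $(\mu,\rho)$. It also serves all $I$, since the error sums for $I$ are bounded by those for $(0,1]$.

Given $\Sigma_0>0$, let $Y'_t$ and $\lambda'_t$ be $Y_t$ and $\lambda_t$ multiplied by the indicator of $\{\sum_{t'\le t}\lambda_{t'}\le\Sigma_0\}$. This indicator is $\cF_{t-\delta}$-measurable, so $\lambda'_t=\E[Y'_t\mid\cF_{t-\delta}]$. Moreover, $\Sigma':=\sum_t\lambda'_t\le\Sigma\wedge\Sigma_0$. In particular, for every $\Sigma_0>0$,
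\begin{equation}\label{equ:leng}
\P\Big(\sum_tY_t\ge1\Big)\le\Sigma_0+\P(\Sigma>\Sigma_0).
\end{equation}

\begin{lemma}\label{lem:poisson}
Suppose that $\kappa_0\le1$.
\begin{enumerate}
\item For $K\le K'\le u-\ell$, we have $\big\|\sum_t\E[Y_t\mid\cG_{K'}(t)]-\Sigma\big\|_2^2\le C_A\kappa_0$.
\item Let $L$ be a continuous martingale with $|L|\le1$, and let $\omega(\delta)$ be its modulus of continuity on $[0,1]$. Then
\[
\Big|\E\big[L_1e^{\Sigma'};\ \textstyle\sum_tY'_t=0\big]-\E L_1\Big|\le C_{A,\Sigma_0}\big(\kappa_0+\|\omega(\delta)\|_2\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\hat\lambda_t=\E[Y_t\mid\cG_{K'}(t)]$. The differences $\hat\lambda_t-\lambda_t$ are orthogonal for points at distance at least $\delta$. For $t\le t'<t+\delta$, their product is at most $\hat\lambda_t\hat\lambda_{t'}+\lambda_t\lambda_{t'}$. We condition on $\cF_{t-e^{-K'}}$ and sum over $t'$ using \eqref{equ:pair}. This proves the first claim. The same argument, now conditioning on $\cF_t$, gives $\|\sum_t(Y'_t-\lambda'_t)\|_2\le C_A$. Hence $\|\sum_t(Y'_t+\lambda'_t)\|_2\le C_A+2\Sigma_0$.

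Let $\Pi_s=\prod_{t\le s}(1-Y'_t)e^{\lambda'_t}$, so that $0\le\Pi_s\le e^{\Sigma_0}$. The quantity to be estimated equals $\sum_t\E[L_t(\Pi_t-\Pi_{t-})]$. Since $\lambda'_t\le\kappa_0$,
\[
\Pi_t-\Pi_{t-}=\Pi_{t-}(\lambda'_t-Y'_t)+O\big(e^{\Sigma_0}\kappa_0(\lambda'_t+Y'_t)\big).
\]
We have $\E[L_{t-\delta}\Pi_{t-\delta}(\lambda'_t-Y'_t)]=0$, with $L_s=L_0$ for $s<0$. The cost of replacing $L_t\Pi_{t-}$ by $L_{t-\delta}\Pi_{t-\delta}$ is at most
\[
Ce^{\Sigma_0}\,\E\sum_t(\lambda'_t+Y'_t)\Big(\omega(\delta)+\sum_{t-\delta<t'<t}(\lambda'_{t'}+Y'_{t'})\Big).
\]
The term with $\omega(\delta)$ is bounded by the Cauchy--Schwarz inequality, and the double sum by \eqref{equ:pair}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
For each $k\in\mathbb N$ we choose the parameters as follows. First take $A$ with $\eps(A)\le1/k$, and then $\Sigma_0$ with $\P(\Sigma>\Sigma_0)\le1/k$. Next take $\kappa$ so small that
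\[
C_{A,\Sigma_0}\kappa+(1+C_A)\,e^{\Sigma_0}\sqrt\kappa\le1/k .
\]
Finally, take $\ell$ so large that, for all large $K$, we have $\kappa_0\le\kappa$ and $\|\cP^c\|_A\le\kappa$. Let $c_k$ be the constant $c_*$ of Lemma \ref{lem:mean}. By a diagonal argument, we may use the same sequence $(c_k)$ for all intervals $I'$ with rational endpoints. The statements below hold for $K$ large given $k$, and $n$ large given $K$.

Let $\mathcal M_n=\{\max_{t\in\T_n}\Psi_n(t)\le m\}$. If $\mathcal M_n$ fails, the first $t\in\T_n$ with $\Psi_n(t)>m$ satisfies $\cL(t)$, unless it is among the first $R$ points of $\T_n$. By Proposition \ref{pro:loc},
\begin{equation}\label{equ:MY}
\P\Big(\mathcal M_n\,\triangle\,\Big\{\sum_tY_t=0\Big\}\Big)\le3/k .
\end{equation}
The Riemann sums $\frac1n\sum_t\phi_K(\Phi_K(t))$ converge a.s.\ to $Z_K(I)$. So Lemma \ref{lem:mean} gives
\begin{equation}\label{equ:SZ}
\begin{aligned}
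\P\big(\Sigma-c_ke^{-\sqrt2\,x}Z_K(I)>2\sqrt\kappa\big)&\le2\sqrt\kappa,\\
\P\big(|\Sigma-c_ke^{-\sqrt2\,x}Z_K(I)|>2\sqrt\kappa\big)&\le3/k .
\end{aligned}
\end{equation}
The first bound does not involve $\eps(A)$, because the indicator of $\cB_K(t)$ only decreases the Riemann sum.

\emph{Convergence of $Z_K(I)$.} By Corollary \ref{cor:phi} and Proposition \ref{pro:loc}\eqref{i:bar}, the variables $Z_K(I)$ are tight as $K\to\infty$. Suppose that $c_k\to0$ along a subsequence. Then \eqref{equ:leng}, \eqref{equ:MY} and \eqref{equ:SZ} give $\P(\mathcal M_n)\to1$ for every $I'$, which contradicts Proposition \ref{pro:lower}. Hence $\liminf_kc_k>0$.

Let $K'\ge K$, and mark by a star the objects defined with $K'$ in place of $K$. We have $Y_t\le Y^*_t\le1_{\cA(t)}$ and $\sum_t\E(Y^*_t-Y_t)\le\kappa$. The first part of Lemma \ref{lem:poisson} now gives $\E|\Sigma^*-\Sigma|\le\kappa+\sqrt{C_A\kappa}\le2/k$. We apply \eqref{equ:SZ} to both $K$ and $K'$, and note that $Z_K(I)$ depends on neither $n$ nor $k$. It follows that $Z_K(I)$ is Cauchy in probability. Let $Z(I)<\infty$ be its limit. Then \eqref{equ:SZ} holds with $Z(I)$ in place of $Z_K(I)$, after doubling the constants.

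\emph{The limit law.} We may assume that $0\le U\le1$. Put $\Sigma_\infty=c_ke^{-\sqrt2\,x}Z(I)$ and $L_s=\E[Ue^{-\Sigma_\infty}\mid\cF_s]$. This martingale is continuous and does not depend on $K$ or $n$. So $\|\omega(e^{-K})\|_2\to0$ as $K\to\infty$, and Lemma \ref{lem:poisson} gives
\[
\Big|\E\big[Ue^{\Sigma'-\Sigma_\infty};\ \textstyle\sum_tY'_t=0\big]-\E[Ue^{-\Sigma_\infty}]\Big|\le2/k .
\]
The factor $e^{\Sigma'-\Sigma_\infty}$ never exceeds $e^{\Sigma_0}$, and it exceeds $e^{4\sqrt\kappa}$ with probability at most $4\sqrt\kappa$. Outside an event of probability $C/k$, it is within $C/k$ of $1$, and $Y'_t=Y_t$ for all $t$. By the choice of $\kappa$ and by \eqref{equ:MY},
\[
\limsup_n\Big|\E[U;\mathcal M_n]-\E\big[U\exp(-c_ke^{-\sqrt2\,x}Z(I))\big]\Big|\le C/k .
\]
Let $c_k\to C_*\in(0,\infty]$ along a subsequence. With the convention $\infty\cdot0=0$, we obtain
\[
\lim_n\int_{I'}\E\Big[U;\ \max_{t\in\T_n}\Psi_n(t)\le m_n+x\Big]dx=\int_{I'}\E\big[U\exp(-C_*e^{-\sqrt2\,x}Z(I))\big]\,dx
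\]
for every interval $I'$ with rational endpoints.

Take $U=1$. Moving $I'$ to $-\infty$ and using Proposition \ref{pro:lower} shows that $Z(I)>0$ a.s. Moving it to $+\infty$ and using \eqref{equ:upper} then shows that $C_*<\infty$. The integrands on the left are monotone in $x$, and the one on the right is continuous. The convergence therefore holds for every $x$.

Finally, the limit law determines $C_*$, and the sequence $(c_k)$ can be chosen in common for any two pairs $(\mu,\rho)$. Hence $C_*$ is universal.
\end{proof}

\end{document}
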